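\documentclass[11pt,reqno]{amsproc}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{times}
\usepackage{hyperref}

\title[The inviscid limit in 2D inertial MHD]{A Short Proof of the Inviscid Limit in 2D Inertial Magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Y}{\mathbb{Y}}

\begin{document}

\begin{abstract}
We study the vanishing resistivity limit of the two-fluid equations of inertial magnetohydrodynamics in the plane. Boubendir, Constantin, Grayer and Hu showed that compactly supported Yudovich solutions are strong $L^p$ limits of resistive solutions. We give a short proof, based on one integration by parts identity for $(1-\ell^2\Delta)^{-1}$. At $\ell=1$ the identity gives convergence in $H^{-1}$, and as $\ell\to0$ it makes the convergence strong. No assumption on support or decay is needed.
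\end{abstract}

\maketitle

\section{Introduction}

Electron inertia allows magnetic field lines to change topology in a plasma that has no resistivity. In two dimensions this effect is modeled by the system
\begin{equation}\label{orig}
\left\{
\begin{aligned}
\pa_t F + \{\psi, F\} + \{\phi, \omega\} &= 0,\\
\pa_t \omega + \{\psi, \omega\} + \{\phi, F\} &=0,
\end{aligned}
\right.
\qquad \Delta\psi=\omega,\qquad \phi-\Delta\phi=\kappa F,
\end{equation}
for the electron vorticity $\omega$ and the canonical momentum $F$, with $\{f,g\}=\na^\perp f\cdot\na g$. The system is \emph{right-handed} if $\kappa=1$ and \emph{left-handed} if $\kappa=-1$. Constantin and Hu \cite{chu} proved that both systems exhibit reconnection and are globally well posed in the Yudovich class $\Y=L^1(\R^2)\cap L^\infty(\R^2)$.

Boubendir, Constantin, Grayer and Hu \cite[Theorem 1]{bcgh} then showed that resistive solutions converge in $L^p$ to compactly supported Yudovich solutions. They follow the method developed by Constantin, Drivas and Elgindi \cite{cde} for the Euler equations on the torus. It uses exponential integrability of the velocity gradient, gradient bounds with loss for auxiliary linear problems, and an iteration over short time intervals. In the plane it also uses exponential decay of the resistive solutions and a localized energy, because the difference of two velocities need not be square integrable.

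For the Euler equations there is a softer argument, indicated in \cite[Remark 2]{cde} and carried out in \cite{ccs}, \cite{nsw}. One extracts a weak limit by compactness, shows by the theory of DiPerna and Lions \cite{dl} that it conserves its norm, and deduces strong convergence. To identify the limit with a given Yudovich solution one needs the uniqueness theorem, which for \eqref{orig} is proved in \cite{chu} using the growth rate of the Calder\'on--Zygmund constants. There are also proofs by stochastic flows \cite{ccs} and by Littlewood--Paley analysis \cite{ah}. Both need the convergence of the velocities to be established first.

In this paper we give a direct proof of the theorem of \cite{bcgh}. Its tools are integration by parts, Young's convolution inequality and Plancherel's theorem. It does not use Calder\'on--Zygmund theory, flows, compactness, renormalized solutions or the uniqueness theorem, and it treats the whole time interval at once. We measure the difference of two solutions in the \emph{inhomogeneous} space $H^{-1}$, where it always has finite norm. This norm does not control the velocity at large scales. The failure is only logarithmic, however, just like the failure of the Lipschitz bound at small scales. Cutting the Biot--Savart kernel down to the annulus $\eps\lesssim|x|\lesssim1/\eps$ removes both difficulties at the price of one factor $\log(1/\eps)$, which Gr\"onwall's argument tolerates.

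Several of the ideas are old. The logarithmic energy estimate goes back to Yudovich \cite{yud}, and to Chemin \cite{chemin} for the inviscid limit. See \cite{ab} for its $\dot H^{-1}$ form for active scalars. The closest computation is the uniqueness proof of \cite{chu}, which contains the case $\ell=1$ of Lemma \ref{lem:id} below. There the difference of the momenta is measured in $H^{-1}$, but the difference of the vorticities is measured in $\dot H^{-1}$, and that norm is infinite when the total circulations differ. The passage from weak to strong convergence through conservation of the norm is that of \cite{dl}, \cite{cde}, \cite{ccs}, \cite{nsw}. We obtain the conservation by showing that the flux through small scales vanishes, in the manner of \cite{cet}, \cite{eyink}, \cite{ah}. What we add is the estimate \eqref{tr3}, which closes the energy inequality in $H^{-1}$, and the observation that the same identity also controls the flux.

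In Section \ref{sec:scalars} we express the velocities through the Biot--Savart kernel alone. The theorem is stated and proved in Section \ref{sec:limit}.

\section{The two active scalars}\label{sec:scalars}

As in \cite{chu}, we take $\sigma=(\sigma_+,\sigma_-)$ with $\sigma_\pm=F\pm\omega$ as the unknown. Then \eqref{orig} reads
\begin{equation}\label{ideal}
\pa_t\sigma_\pm+\na\cdot\big(\V_\pm(\sigma)\,\sigma_\pm\big)=0,
\qquad
\V_\pm(\sigma)=\na^\perp\Delta^{-1}\omega\pm\kappa\na^\perp(1-\Delta)^{-1}F .
\end{equation}
For $0<\ell\le1$ let
\[
J_\ell=(1-\ell^2\Delta)^{-1}=\int_0^\infty e^{-s}e^{s\ell^2\Delta}\,ds,\qquad J=J_1 .
\]
The heat kernel at time $s$ has $L^1$ norm $1$, and its gradient has $L^1$ norm $Cs^{-1/2}$. Hence
\begin{equation}\label{Jb}
\|J_\ell f\|_{L^q}+\|\ell\na J_\ell f\|_{L^q}\le C\|f\|_{L^q},\qquad 1\le q\le\infty .
\end{equation}
Comparing symbols, we have $\na^\perp J=\na^\perp\Delta^{-1}(J-1)$, and so
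\begin{equation}\label{law}
\V_\pm(\sigma)=K*A_\pm\sigma,\qquad K(x)=\frac{x^\perp}{2\pi|x|^2},\qquad A_\pm\sigma=\omega\pm\kappa(JF-F).
\end{equation}
We use only that the linear operators $A_\pm$ are bounded in every $L^q$ and commute with derivatives. By splitting $K$ at $|x|=1$, and by Plancherel's theorem,
\begin{equation}\label{Vb}
\|\V_\pm(f)\|_{L^\infty}+\|\na\V_\pm(f)\|_{L^2}\le C\|f\|_{\Y},
\qquad \|f\|_\Y:=\|f\|_{L^1}+\|f\|_{L^\infty}.
\end{equation}
We write $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing, summed over the two components in the case of pairs, and we set
\[
\|f\|_{H^{-1}}^2=\langle f,Jf\rangle=\|Jf\|_{L^2}^2+\|\na Jf\|_{L^2}^2 .
\]
Finally, we fix a smooth radial function $\chi$ with $0\le\chi\le1$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$.

\section{The vanishing resistivity limit}\label{sec:limit}

Let $\nu=(\nu_+,\nu_-)\in(0,1]^2$ and $|\nu|=\nu_++\nu_-$. The resistive system is
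\begin{equation}\label{visc}
\pa_t\sigma^\nu_\pm+\na\cdot\big(\V_\pm(\sigma^\nu)\,\sigma^\nu_\pm\big)=\nu_\pm\Delta\sigma^\nu_\pm .
\end{equation}
By a Yudovich solution of \eqref{ideal} or \eqref{visc} we mean a distributional solution in $L^\infty(0,T;\Y^2)$. By \eqref{Vb} its time derivative belongs to $L^\infty(0,T;H^{-2})$. We always take the representative that is continuous in time in $H^{-2}$, and this gives meaning to the initial data.

We record the usual a priori inequality for advection and diffusion.

\begin{prop}\label{prop:apriori}
Let $\sigma^\nu$ be a Yudovich solution of \eqref{visc} with initial data $\tau^\nu$. Let $1\le q<\infty$, and let $\zeta(x)\ge0$ be smooth and constant outside a ball. Then
\begin{equation}\label{convex}
\int\zeta|\sigma^\nu_\pm(t)|^q\,dx\le\int\zeta|\tau^\nu_\pm|^q\,dx
+\int_0^t\!\!\int|\sigma^\nu_\pm|^q\big(\V_\pm(\sigma^\nu)\cdot\na\zeta+\nu_\pm\Delta\zeta\big)\,dx\,ds .
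\end{equation}
In particular $\|\sigma^\nu_\pm(t)\|_{L^q}\le\|\tau^\nu_\pm\|_{L^q}$ for $1\le q\le\infty$.
\end{prop}

\begin{proof}
Each $\sigma^\nu_\pm$ solves a heat equation with source in $L^2_tH^{-1}_x$, so it lies in $C_tL^2_x\cap L^2_tH^1_x$. Multiply \eqref{visc} by $\zeta\beta'(\sigma^\nu_\pm)$, where $\beta(s)=(s^2+\delta^2)^{q/2}-\delta^q$. Integrate, discard the term containing $\beta''\ge0$, and let $\delta\to0$. For the last claim take $\zeta=1$, and let $q\to\infty$ to reach the endpoint.
\end{proof}

\begin{thm}\label{thm:main}
Let $\kappa\in\{1,-1\}$, $T>0$ and $1\le p<\infty$. Let $\sigma$ and $\sigma^\nu$ be Yudovich solutions of \eqref{ideal} and \eqref{visc} on $[0,T]$, whose initial data $\tau$ and $\tau^\nu$ lie in a fixed ball of $\Y^2$. If $\|\tau^\nu-\tau\|_{L^p}\to0$ as $|\nu|\to0$, then
\begin{equation}\label{conclusion}
\lim_{|\nu|\to0}\ \sup_{t\in[0,T]}\|\sigma^\nu_\pm(t)-\sigma_\pm(t)\|_{L^p}=0 .
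\end{equation}
\end{thm}

\begin{rem}
The limit may be taken along any family of pairs $\nu$. The case $\nu_+=\nu_-$ gives Theorem 1 of \cite{bcgh}, without its hypotheses that $\tau$ has compact support and that $\sigma^\nu$ is exponentially small outside a ball. The proof applies equally to the unscreened systems of \cite{chu}, which are obtained by deleting $JF$ from \eqref{law}.
\end{rem}

We first prove convergence in $H^{-1}$ and then improve it to \eqref{conclusion}. By Proposition \ref{prop:apriori} there is a number $M$, independent of $\nu$, such that $\|\sigma(t)\|_\Y+\|\sigma^\nu(t)\|_\Y\le M$ on $[0,T]$. From now on the constants $C,c>0$ depend only on $M$, and we write
\[
h=\sigma^\nu-\sigma .
\]
If $f\in L^\infty(0,T;L^2)$ and $\pa_tf\in L^\infty(0,T;H^{-2})$, then $\langle f,J_\ell f\rangle$ is Lipschitz in time and
\begin{equation}\label{chain}
\frac12\frac{d}{dt}\langle f,J_\ell f\rangle=\langle\pa_tf,J_\ell f\rangle\quad\text{for a.e. }t.
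\end{equation}
Indeed, the integrated form of \eqref{chain} holds for spatial mollifications of $f$, and it passes to the limit because $J_\ell$ maps $L^2$ to $H^2$. We shall apply this to $f=h$ and to $f=\sigma$.

\subsection{Convergence in $H^{-1}$}
In this subsection we prove the following stability estimate.

\begin{prop}\label{prop:weak}
For $0\le t\le T$,
\begin{equation}\label{rate}
\|h(t)\|_{H^{-1}}^2\le C\big(\|\tau^\nu-\tau\|_{H^{-1}}^2+|\nu|\big)^{\exp(-ct)} .
\end{equation}
\end{prop}

We need two lemmas. The first is the identity mentioned in the introduction. Repeated indices are summed.

\begin{lemma}\label{lem:id}
Let $u\in L^\infty$ be divergence-free with $\na u\in L^2$. Let $f\in L^2$ and $g=J_\ell f$. Then
\begin{equation}\label{id}
\int f\,u\cdot\na g\,dx=\ell^2\int\pa_ju_i\,\pa_ig\,\pa_jg\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Substitute $f=g-\ell^2\Delta g$. Both sides are then continuous in $g\in H^2$, because $H^1\subset L^4$, so we may assume $g\in C_c^\infty$. After one integration by parts, the left side equals the right side plus $\frac12\int u\cdot\na(g^2+\ell^2|\na g|^2)\,dx$, and this last integral is zero.
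\end{proof}

The second lemma concerns the truncated velocities
\[
\V^\eps_\pm(f)=K_\eps*A_\pm f,\qquad K_\eps(x)=\big(\chi(\eps x)-\chi(x/\eps)\big)K(x).
\]
They are divergence-free, since $K_\eps$ is $x^\perp$ times a smooth radial function.

\begin{lemma}\label{lem:tr}
Let $0<\eps\le1/e$, $f\in\Y^2$, $\theta\in\Y$ and $1\le q\le\infty$. Then
\begin{align}
\|\V_\pm(f)-\V^\eps_\pm(f)\|_{L^\infty}&\le C\eps\|f\|_\Y,\label{tr1}\\
\|\na\V^\eps_\pm(f)\|_{L^q}&\le C\log(1/\eps)\|f\|_{L^q},\label{tr2}\\
\|\theta\,\V^\eps_\pm(f)\|_{L^2}&\le C\log(1/\eps)\|\theta\|_\Y\|f\|_{H^{-1}}.\label{tr3}
\end{align}
\end{lemma}

\begin{proof}
We have $K-K_\eps=\chi(x/\eps)K+(1-\chi(\eps x))K$. The first term has $L^1$ norm at most $2\eps$ and the second has $L^\infty$ norm at most $\eps$. This proves \eqref{tr1}.

The kernel $K_\eps$ is supported in $\eps\le|x|\le2/\eps$, where $|K_\eps|^2+|\na K_\eps|\le C|x|^{-2}$. Therefore
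\[
\|K_\eps\|_{L^2}^2+\|\na K_\eps\|_{L^1}\le C\log(1/\eps),
\]
and \eqref{tr2} follows from Young's inequality.

For \eqref{tr3} let $g=A_\pm Jf$, so that $A_\pm f=g-\Delta g$ and $\|g\|_{H^1}\le C\|f\|_{H^{-1}}$. Then $\V^\eps_\pm(f)=K_\eps*g-\pa_jK_\eps*\pa_jg$. We bound the first convolution in $L^\infty$ and the second in $L^2$:
\[
\|\theta\,\V^\eps_\pm(f)\|_{L^2}\le\|\theta\|_{L^2}\|K_\eps\|_{L^2}\|g\|_{L^2}+\|\theta\|_{L^\infty}\|\na K_\eps\|_{L^1}\|\na g\|_{L^2}.
\]
Since $\log(1/\eps)\ge1$, this gives \eqref{tr3}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weak}]
Subtracting \eqref{ideal} from \eqref{visc}, we find
\[
\pa_th_\pm+\na\cdot\big(h_\pm\V_\pm(\sigma)+\sigma^\nu_\pm\V_\pm(h)\big)=\nu_\pm\Delta\sigma^\nu_\pm .
\]
Let $g=Jh$ and $E=\|h\|_{H^{-1}}^2=\|g\|_{H^1}^2$. Note that $\|g\|_{H^2}\le C\|h\|_{L^2}\le C$. By \eqref{chain},
\[
\frac12E'=\sum_\pm\int\Big(h_\pm\V_\pm(\sigma)\cdot\na g_\pm+\sigma^\nu_\pm\V_\pm(h)\cdot\na g_\pm+\nu_\pm\sigma^\nu_\pm\Delta g_\pm\Big)dx
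\quad\text{for a.e. }t.
\]
Fix such a time. The third term contributes at most $C|\nu|$. In the first two terms we replace $\V_\pm$ by $\V^\eps_\pm$. By \eqref{tr1} and the Cauchy--Schwarz inequality, the error is at most $C\eps$. By Lemma \ref{lem:id} with $\ell=1$ and \eqref{tr2},
\[
\Big|\int h_\pm\V^\eps_\pm(\sigma)\cdot\na g_\pm\,dx\Big|\le\|\na\V^\eps_\pm(\sigma)\|_{L^\infty}\|\na g_\pm\|_{L^2}^2\le C\log(1/\eps)E,
\]
and by \eqref{tr3},
\[
\Big|\int\sigma^\nu_\pm\V^\eps_\pm(h)\cdot\na g_\pm\,dx\Big|\le\|\sigma^\nu_\pm\V^\eps_\pm(h)\|_{L^2}\|\na g_\pm\|_{L^2}\le C\log(1/\eps)E .
\]
Thus
\[
E'\le C\big(|\nu|+\eps+E\log(1/\eps)\big)\qquad\text{for all }\eps\in(0,1/e].
\]
Let $y=(E+|\nu|)/N$, where $N=N(M)\ge1$ is so large that $0<y\le1/e$ on $[0,T]$. The choice $\eps=y(t)$ gives $y'\le cy\log(1/y)$. This says that $e^{ct}\log(1/y)$ is nondecreasing. Hence $y(t)\le y(0)^{\exp(-ct)}$, which implies \eqref{rate}.
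\end{proof}

\subsection{Strong convergence}
We now use Lemma \ref{lem:id} at small scales, for the ideal solution alone.

\begin{lemma}\label{lem:cons}
We have $\|\sigma(t)\|_{L^2}=\|\tau\|_{L^2}$ for all $t\in[0,T]$, and
\[
r(\ell):=\sup_{t\in[0,T]}\|\sigma(t)-J_\ell\sigma(t)\|_{L^2}\to0\qquad\text{as }\ell\to0 .
\]
\end{lemma}

\begin{proof}
By \eqref{chain}, \eqref{ideal} and \eqref{id}, followed by \eqref{Jb} and \eqref{Vb},
\[
\Big|\frac{d}{dt}\langle\sigma,J_\ell\sigma\rangle\Big|
\le2\sum_\pm\|\na\V_\pm(\sigma)\|_{L^2}\|\ell\na J_\ell\sigma_\pm\|_{L^\infty}\|\ell\na J_\ell\sigma_\pm\|_{L^2}
\le C\|\ell\na J_\ell\sigma\|_{L^2}.
\]
Consequently, for all $t\in[0,T]$,
\[
\big|\langle\sigma(t),J_\ell\sigma(t)\rangle-\langle\tau,J_\ell\tau\rangle\big|\le\delta(\ell):=C\int_0^T\|\ell\na J_\ell\sigma(s)\|_{L^2}\,ds .
\]
The multiplier $\ell|\xi|/(1+\ell^2|\xi|^2)$ is at most $1/2$ and tends to zero pointwise. So $\delta(\ell)\to0$, by Plancherel's theorem and dominated convergence. Since $J_\ell f\to f$ in $L^2$ for each $f\in L^2$, we obtain $\|\sigma(t)\|_{L^2}=\|\tau\|_{L^2}$. The symbol of $1-J_\ell$ lies in $[0,1]$, and therefore
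\[
\|\sigma(t)-J_\ell\sigma(t)\|_{L^2}^2\le\langle\sigma(t),\sigma(t)-J_\ell\sigma(t)\rangle\le\langle\tau,\tau-J_\ell\tau\rangle+\delta(\ell).
\]
The right side does not depend on $t$ and tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The initial data are bounded in $\Y^2$ and converge in $L^p$, so by interpolation they converge in $L^2$. Proposition \ref{prop:weak} then gives $\sup_t\|h(t)\|_{H^{-1}}\to0$.

\smallskip
\noindent\textbf{Step 1: Convergence in $L^q$ for $1<q<\infty$.}
We split $\sigma=J_\ell\sigma+(\sigma-J_\ell\sigma)$ and note that $\|J_\ell\sigma\|_{H^1}\le C/\ell$ by \eqref{Jb}. By Proposition \ref{prop:apriori} and Lemma \ref{lem:cons}, at every time
\[
\begin{aligned}
\|h\|_{L^2}^2&=\|\sigma^\nu\|_{L^2}^2-\|\sigma\|_{L^2}^2-2\langle h,\sigma\rangle\\
&\le\|\tau^\nu\|_{L^2}^2-\|\tau\|_{L^2}^2+\frac C\ell\|h\|_{H^{-1}}+Cr(\ell).
\end{aligned}
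\]
We take the supremum over $t$, let $|\nu|\to0$, and then let $\ell\to0$. This shows that $\sup_t\|h(t)\|_{L^2}\to0$. Since $\|h\|_\Y\le M$, interpolation gives the same in $L^q$ for every $1<q<\infty$. The theorem follows if $p>1$.

\smallskip
\noindent\textbf{Step 2: The case $p=1$.}
Let $R\ge1$ and $\zeta_R(x)=1-\chi(x/R)$. By \eqref{convex} with $q=1$ and by \eqref{Vb},
\[
\|\zeta_R\sigma^\nu_\pm(t)\|_{L^1}\le\|\zeta_R\tau^\nu_\pm\|_{L^1}+CT/R .
\]
Now $\tau^\nu\to\tau$ in $L^1$ by hypothesis, and $\sigma^\nu(t)\to\sigma(t)$ in $L^2$ by Step 1. By Fatou's lemma the same inequality holds for $\sigma$ and $\tau$. Since $1-\zeta_R$ is supported in $|x|\le2R$, we get
\[
\|h_\pm(t)\|_{L^1}\le CR\|h_\pm(t)\|_{L^2}+\|\zeta_R\tau^\nu_\pm\|_{L^1}+\|\zeta_R\tau_\pm\|_{L^1}+CT/R .
\]
We take the supremum over $t$, let $|\nu|\to0$, and then let $R\to\infty$.
\end{proof}

\end{document}
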